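\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Minimal genus problem for products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g,h\geq 2$. We compute the minimal genus function of $\Sigma_g\times\Sigma_h$ on an explicit set of homology classes of density at least one half. For $g\geq 100h$ we also compute it on a set whose density tends to one with $g/h$. On both sets the adjunction inequality is sharp. The minimizing surfaces are built from relations in surface braid groups.
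\end{abstract}
\maketitle

\section{introduction}

\subsection{Minimal genus functions}
The minimal genus problem asks for the following invariant of a smooth closed oriented $4$-manifold $M$.

\begin{definition}
For $\sigma\in H_2(M)$, let $G(\sigma)$ be the least genus of a connected, oriented, smoothly embedded closed surface in the class $\sigma$.
\end{definition}

Gauge theory bounds $G$ from below through the adjunction inequality. The difficulty is to decide when this bound is attained. The function $G$ is known for $\mathbb{CP}^2$ by Kronheimer and Mrowka~\cite{km}, and for $S^2$-bundles over surfaces by B.-H. Li and T.-J. Li~\cite{ll1}. Friedl and Vidussi~\cite{fv} and Nagel~\cite{nag} studied circle bundles over $3$-manifolds. Nakashima~\cite{n} determined $G$ for $\Sigma_g\times T^2$, where the adjunction bound is attained except for some classes of square zero. See Dorfmeister and Li~\cite{dl} for a survey.

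We consider $M=\Sigma_g\times\Sigma_h$ with $g,h\geq2$, a surface of general type. Here the adjunction bound is attained by complex curves and, by Donaldson~\cite{d}, in sufficiently large multiples of an integral symplectic class. These facts say little about a given class. When $b_2^+=1$, Seiberg--Witten theory produces many minimizing surfaces~\cite{ll2}, but the only basic classes of $M$ are $\pm K$. The fibrewise shears of $\Sigma_g\times T^2$ used in~\cite{n} have no counterpart on $M$. We know of no earlier computation of $G$ on a subset of $H_2(M)$ of positive density.

\subsection{Main results}
By the K\"unneth formula, a class $\sigma\in H_2(M)$ is a triple $(a,b,A)$. The integers $a$ and $b$ are its degrees over $\Sigma_g$ and $\Sigma_h$, and $A:H_1(\Sigma_g)\to H_1(\Sigma_h)$ is a homomorphism. For $\sigma\neq0$, the adjunction inequalities for the two orientations of $M$ give $G(\sigma)\geq L(\sigma)$, where
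\[
L(\sigma)=1+\max\left\{\tfrac12\sigma^2+|(g-1)a+(h-1)b|,\ -\tfrac12\sigma^2+|(g-1)a-(h-1)b|\right\}.
\]

When $g=h$ we have to leave out a set of density zero. Call $A$ \emph{conformal} if there are integers $r\geq2$ and $c\not\equiv0\pmod r$ with $Au\cdot Av\equiv c\,(u\cdot v)\pmod r$ for all $u,v$. Call $\sigma$ \emph{exceptional} if $g=h$, the map $A$ is conformal, and the divisibility of $A$ satisfies $\dv(A)\geq\max\{|a|,|b|\}-1$.

\begin{theorem}\label{thm:1}
Let $g,h\geq2$, and let $\sigma=(a,b,A)$ be a non-exceptional class with $|a|,|b|\geq2$. If $ab\,\sigma^2\geq0$, then
\begin{equation}\label{eq:main}
G(\sigma)=L(\sigma)=1+\frac12|\sigma^2|+(g-1)|a|+(h-1)|b|.
\end{equation}
If $ab\,\sigma^2<0$, the last expression is still an upper bound for $G(\sigma)$. Hence
\[0\leq G(\sigma)-L(\sigma)\leq\min\{(2g-2)|a|,\,(2h-2)|b|\}.\]
\end{theorem}

In particular \eqref{eq:main} applies to classes of square zero, whatever the signs of $a$ and $b$. When one genus is much larger than the other, we also get exact values without any condition on the square.

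\begin{theorem}\label{thm:2}
Let $h\geq2$ and $g\geq100h$, and put $\nu=\lfloor g/(100h)\rfloor$. Let $\sigma=(a,b,A)$ be a class with $a\geq2$, $|b|\leq\nu a$ and $A$ surjective. Then
\[G(\sigma)=L(\sigma)=1+(g-1)a+\left|\frac12\sigma^2+(h-1)b\right|.\]
\end{theorem}

We construct the surfaces from branched coverings of $\Sigma_g$. This amounts to writing a product of $g$ commutators of braids on $\Sigma_h$, with prescribed homology classes, as a product of half twists of a single sign. For Theorem~\ref{thm:1} we move the contributions of all handles of $\Sigma_g$ into one handle and solve the problem there, on a torus. The plan of concentrating the self-intersection in a $4$-torus comes from~\cite{n}. For Theorem~\ref{thm:2} we show that a full twist, on any number of strands, is a product of $48$ commutators of surface braids. Commutator lengths were related to self-intersections of sections and multisections by Baykur, Korkmaz and Monden~\cite{bkm} and by Bowden~\cite{bo}.

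In Section~\ref{sec:cor} we show that, when the signs are positive, the surfaces can be made symplectic for any given product form. We also treat disconnected surfaces and count the classes covered by the two theorems.

The theorems do not determine $G$ everywhere. Section~\ref{sec:fail} gives classes with $G>L$. They show that \eqref{eq:main} needs both the sign condition and some condition on the degrees. We do not know whether the exceptional classes really behave differently.

\subsection{Notations}
We write $B=\Sigma_g$ and $F=\Sigma_h$, and give $M=B\times F$ the product orientation. The projections are $\pr_B$ and $\pr_F$. Homology is integral. A symplectic basis $e_i,f_i$ has $e_i\cdot f_i=1$. Every symplectic basis of a closed surface is represented by a standard system of simple closed curves~\cite[Theorem 6.4]{fm}. Loops, braids and maps are composed from right to left, and $[\beta,\alpha]=\beta\alpha\beta^{-1}\alpha^{-1}$.

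\section{preliminaries}

\subsection{Homology classes and changes of basis}\label{sec:alg}
Let $\Sigma$ represent $\sigma$. Let $\pr_B^!:H_1(B)\to H_1(\Sigma)$ send a curve to its preimage in $\Sigma$. Then $A=(\pr_F)_*\circ\pr_B^!$. For any symplectic basis of $H_1(B)$ we have
\begin{equation}\label{eq:square}
\sigma^2=2ab-2\tau,\qquad \tau=\sum_{i=1}^gAe_i\cdot Af_i .
\end{equation}
Reversing the orientation of one factor changes the sign of $\sigma^2$ and of one of $a,b$, and preserves $G$ and $L$. In the proofs of both theorems we may therefore take $a,b\geq0$. Exchanging the factors exchanges $a$ and $b$ and replaces $A$ by its adjoint $A^*$, which has the same divisibility.

We need the following theorem; see also \cite[Theorem 5.6]{s}.

\begin{theorem}[Laffey--Reams~\cite{lr}]\label{thm:lr}
A non-scalar square integer matrix of size at least $3$ is similar over $\Z$ to a matrix $(c_{ij})$ in which $c_{12}$ divides all off-diagonal entries and all differences $c_{ii}-c_{jj}$.
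\end{theorem}

Conformality makes sense for a homomorphism defined on any unimodular symplectic lattice. A homomorphism with nonzero kernel is never conformal: take $u$ primitive in the kernel and $v$ with $u\cdot v=1$.

\begin{lemma}\label{lem:conc}
Let $V$ be a unimodular symplectic lattice of rank at least $4$. If $A:V\to H_1(F)$ is not conformal, then $V$ has a symplectic basis with $Ae_i\cdot Af_i=0$ for all $i\geq2$.
\end{lemma}

\begin{proof}
We may assume that the form $Au\cdot Av$ is nonzero. Write it as $d\phi(u,v)$ with $\phi$ indivisible, and define $E:V\to V$ by $\phi(u,v)=Eu\cdot v$. Suppose that $E$ is a scalar $c$ modulo a prime $r$. Then $r\nmid c$, and $Au\cdot Av\equiv dc\,(u\cdot v)$ modulo $dr$, so $A$ is conformal. Thus $E$ is not scalar modulo any prime, and $c_{12}=\pm1$ in Theorem~\ref{thm:lr}. Hence there is a vector $e_1$ such that $e_1,Ee_1$ are part of a basis of $V$.

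Choose $f_1$ with $e_1\cdot f_1=1$, and let $W=\langle e_1,f_1\rangle^\perp$. Since $Ee_1\cdot e_1=0$, we have $Ee_1\in w+\Z e_1$ for a primitive $w\in W$. The symplectic group is transitive on primitive vectors, so $W$ has a symplectic basis $e_i,f_i$ $(i\geq2)$ with $\phi(e_1,e_i)=w\cdot e_i=1$ for all $i$. Put $m_i=\phi(e_i,f_i)$. Replace $f_i$ by $f_i+m_ie_1$ for $i\geq2$, and $f_1$ by $f_1+\sum_{i\geq2} m_ie_i$. The new basis is symplectic, and $\phi(e_i,f_i+m_ie_1)=0$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $A\neq0$ and $k=\dv(A)$. There are a symplectic basis of $H_1(B)$ and a class $z\in H_1(F)$ such that $Ae_i=kx_i$ with $x_i\cdot z=1$ for all $i$.
\end{lemma}

\begin{proof}
By the Smith normal form, the image of $A/k$ contains a primitive class. Choose $z$ meeting this class once. The functional $u\mapsto (Au/k)\cdot z$ is then primitive, so in a suitable symplectic basis it takes the value $1$ on every $e_i$.
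\end{proof}

\begin{lemma}\label{lem:presc}
Let $A$ be surjective and $r\leq g-2h$. There is a symplectic basis of $H_1(B)$ for which $Ae_1,Af_1,\dots,Ae_r,Af_r$ are any prescribed classes.
\end{lemma}

\begin{proof}
The image of $A^*$ has $2h$ generators. Each vector of a unimodular symplectic lattice lies in a unimodular sublattice of rank $2$. By induction, the image of $A^*$ lies in a unimodular sublattice $V$ of rank $4h$. Then $V^\perp\subset\ker A$ has rank at least $2r$, and $A|_V$ is surjective.

Lift the prescribed classes to $u_1,\dots,u_{2r}\in V$. Every alternating form on $\Z^{2r}$ is an orthogonal sum of multiples of the standard form of rank $2$, so it is a pull-back of the form on $V^\perp$. We can therefore choose $u_j'\in V^\perp$ so that the vectors $u_j+u_j'$ have the standard Gram matrix. Extend them to a symplectic basis.
\end{proof}

\subsection{Braided surfaces}
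Let $\Br_n(S)$ be the fundamental group of the space of unordered configurations of $n$ points in a surface $S$. The tracks of the points of a braid $\gamma$ form a cycle, whose class we denote by $\bar\gamma\in H_1(S)$. A \emph{positive half twist} exchanges two points counterclockwise in a disk containing no others. Its inverse is a \emph{negative half twist}. If a puncture $*$ is specified, a \emph{meridian} is a conjugate of the braid in which one point runs counterclockwise around a small circle about $*$.

The next lemma is the usual construction of a surface from its braid monodromy; compare Rudolph~\cite{r}.

\begin{lemma}\label{lem:real}
Let $S$ be a closed surface, $*\in S$ and $\varepsilon=\pm1$. Suppose that in $\Br_n(S\setminus\{*\})$ the element $[\beta_1,\alpha_1]\cdots[\beta_g,\alpha_g]$ is a product of $b$ meridians and $N$ half twists of sign $\varepsilon$. Then there is an embedded surface $\Sigma\subset B\times S$ in the class $(n,b,A)$, where $Ae_i=\bar\alpha_i$ and $Af_i=\bar\beta_i$, such that
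\[-\chi(\Sigma)=(2g-2)n+N,\qquad [\Sigma]^2=\varepsilon N+b\chi(S).\]
It is connected if the $\alpha_i$ and $\beta_i$ generate a transitive group of permutations.
\end{lemma}

\begin{proof}
Cut $B$ into one-holed tori $B_i\supset e_i\cup f_i$, into $N+b$ disks, and into a remaining planar surface. With our conventions, the counterclockwise loop around all the disks is $[f_1,e_1]\cdots[f_g,e_g]$. The relation therefore gives a smooth map from the complement of the disks to the configuration space of $S\setminus\{*\}$. Its monodromy is $\alpha_i$ along $e_i$, is $\beta_i$ along $f_i$, and is a half twist or a meridian around each disk. Its graph is an embedded $n$-fold covering.

Use local complex coordinates $u$ on $B$ and $v$ on $S$. Over a disk, fill in a positive half twist by $\{u=v^2\}$, a negative one by $\{\bar u=v^2\}$, and a meridian by $\{u=v\}$ with $v$ centered at $*$. Keep the other sheets constant. The result $\Sigma$ covers $B$ with $N$ simple branch points and meets $B\times\{*\}$ in $b$ positive points. This gives its class, its Euler characteristic and the statement on connectedness.

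The natural map from the pull-back of $TS$ to the normal bundle of $\Sigma$ is invertible except at the branch points, where it has index $\varepsilon$. Comparing Euler numbers gives $[\Sigma]^2$.
\end{proof}

The part of $\Sigma$ outside $B_i\times S$ depends on $\alpha_i,\beta_i$ only through their commutator. We will use this to build surfaces piece by piece.

From now on, fix a point $y\in F$. If $C\subset F$ is a nonseparating simple closed curve, then every class orthogonal to $[C]$ is carried by a loop in the connected surface $F\setminus C$.

\begin{lemma}\label{lem:comm}
Let $n\geq2$, and let $v,v'\in H_1(F)$ satisfy $v\cdot v'=0$. There are commuting braids $\alpha,\beta\in\Br_n(F\setminus\{y\})$ with $\bar\alpha=v$ and $\bar\beta=v'$.
\end{lemma}

\begin{proof}
If $v=0$, take $\alpha=1$. Otherwise write $v=k[C]$ for a simple closed curve $C$ through exactly one base point, and let $\alpha$ move that point $k$ times around $C$. Let $\beta$ move another point along a loop of class $v'$ disjoint from $C$.
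\end{proof}

\subsection{Braids on the punctured torus}\label{sec:torus}
Let $n\geq2$ and $T^2=\R/n\Z\times\R/\Z$. Let $x,z$ be the classes of the two factors, so that $x\cdot z=1$. Take the base points $P_j=(j,0)$ for $1\leq j\leq n$, and the puncture $\infty=(\frac12,\frac12)$. We use the following elements of $\Br_n(T^2\setminus\{\infty\})$.
\begin{itemize}
\item The braid $\rho$ translates all points by $(1,0)$. Thus $\bar\rho=x$.
\item For $j\in\Z$, $s_j$ is the positive half twist along $[j,j+1]\times\{0\}$.
\item For $1\leq j\leq n$, $t_j$ moves $P_j$ once upwards around its vertical circle. Thus $\bar t_j=z$.
\end{itemize}
The braids $t_1,\dots,t_n$ commute. We have $\rho s_j\rho^{-1}=s_{j+1}$ for all $j$, and $\rho t_j\rho^{-1}=t_{j+1}$ for $1\leq j<n$. We use the last formula to define $t_j$ for all $j\in\Z$. Then, for all $j$,
\begin{equation}\label{eq:rel}
t_{j+1}=s_jt_js_j,\qquad\text{and}\qquad t_jt_{j+n}^{-1}\ \text{is a meridian}.
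\end{equation}
These are the relations familiar from double affine braid groups~\cite{c}, with a puncture added. It suffices to check them for $j=1$. In $s_1t_1s_1$, the point starting at $P_2$ passes above the other point, goes once around, and returns below it. Its track pulls tight to the circle through $P_2$. For the second relation, both $t_1$ and $t_{n+1}=\rho t_n\rho^{-1}$ move $P_1$ once upwards. The first passes to the right of $\infty$ and the second to the left.

\begin{lemma}\label{lem:torus}
Let $k,b\geq0$ and $l\in\Z$. There is a word $\eta$ in $t_1^{\pm1},\dots,t_n^{\pm1}$ with $\bar\eta=lz$ such that $[\eta,\rho^k]$ is a product of $b$ meridians and $2|nb-kl|$ half twists, all with the sign of $nb-kl$.
\end{lemma}

\begin{proof}
Inserting a half twist or a meridian into a word multiplies the word on the left by an element of the same kind. So it suffices to turn $\rho^k\eta\rho^{-k}$ into $\eta$ by the stated insertions. By \eqref{eq:rel}, two positive half twists turn $t_j$ into $t_{j+1}$, or $t_{j+1}^{-1}$ into $t_j^{-1}$. Two negative half twists do the opposite. One meridian turns $t_{j+n}$ into $t_j$.

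Suppose that $l\leq0$, and put $\eta=t_1^l$. We turn $t_{k+1}^l$ into $t_1^l$ with $2k|l|$ positive half twists. Then we repeat the following step $b$ times: append $t_1t_1^{-1}$, raise this $t_1$ to $t_{n+1}$ with $2n$ positive half twists, and return it to $t_1$ with a meridian.

Suppose that $l>0$. Put $j_i=\lceil in/l\rceil$, so that $j_{i+l}=j_i+n$, and let $\eta=t_{j_1}\cdots t_{j_l}$. Then $\rho^k\eta\rho^{-k}=t_{j_1+k}\cdots t_{j_l+k}$. The integers
\[j_{i+b}-(j_i+k)=\left\lceil\frac{in}{l}+\frac{nb}{l}\right\rceil-\left\lceil\frac{in}{l}+k\right\rceil\qquad(1\leq i\leq l)\]
are all nonnegative if $nb\geq kl$ and all nonpositive otherwise. Their sum is $nb-kl$. Hence $2|nb-kl|$ half twists of the required sign lead to $t_{j_{1+b}}\cdots t_{j_{l+b}}$. Now use meridians to bring each index into $\{1,\dots,n\}$. The result is a rearrangement of the commuting letters of $\eta$. The sum of the indices has dropped by $nb$, so exactly $b$ meridians were used.
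\end{proof}

\subsection{Full twists as products of commutators}
This subsection is needed only for Theorem~\ref{thm:2}. A \emph{cluster} is a small disk together with the base points in it. Its \emph{full twist} rotates it once counterclockwise.

Suppose that the tangent bundle of a subsurface is trivialized and that its base points are grouped in clusters. A pure braid of the centers then gives a braid of the base points, its \emph{cable}, in which the clusters move without turning relative to the trivialization. Cabling is a homomorphism. For a single cluster, changing the framing along a loop by one turn multiplies the cable by the full twist or its inverse.

\begin{lemma}\label{lem:link}
Let $S$ be a connected surface of positive genus, and let a disk in $S$ contain two clusters and no other base points. The braid $\Lambda$ which translates one cluster once around the other inside this disk is a commutator in $\Br_n(S)$.
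\end{lemma}

\begin{proof}
Enlarge the disk to a one-holed torus with no further base points. Move the two centers along two simple closed curves which cross once. The commutator of these two braids is the square of a half twist, of either sign according to the orientations. Any two arcs between the centers are related by a diffeomorphism, so we may assume that this half twist lies in the given disk. Now take cables.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $S$ be a connected surface of positive genus. The full twist of any cluster is a product of $48$ commutators in $\Br_n(S)$.
\end{lemma}

\begin{proof}
We first show that $13$ commutators suffice for a cluster of $m^2-1$ points, where $m\geq3$ is odd. We may work in a one-holed torus $H$ containing no other base points. Take $H$ to be $\R^2/m\Z^2$, with coordinates $(X,Z)$, minus a tiny open disk about the origin. As base points take the nonzero points of $\Z^2/m\Z^2$. By the Birman exact sequence~\cite[Theorem 9.1]{fm}, the braid group of $H$ is the normal subgroup of the mapping class group of $H$ with these marked points which dies when the points are forgotten. Here $\partial H$ is fixed pointwise. Write $R_c$ for the right-handed Dehn twist about a curve $c$.

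The shears
\[\Phi(X,Z)=(X+Z,Z),\qquad\Psi(X,Z)=(X,Z-X)\]
permute the base points. Using the straight paths of shears to the identity, modify them near the origin so that they fix $\partial H$. The matrix of $\Phi\Psi$ has order $6$. Thus $(\Phi\Psi)^6$ is supported in a collar of $\partial H$ and is a power of $R_{\partial H}$.

Let $u=\{Z=m/2\}$ and $v=\{X=m/2\}$. Outside a thin annulus about $u$, the maps $(X+tZ,Z)$, with $|Z|<m/2$ and $0\leq t\leq1$, form an isotopy from the identity to $\Phi$. Hence $\Phi=R_u\varphi$, where $\varphi$ is the braid traced by this isotopy. Explicitly, let $\mu_j$ slide the row of base points at height $j$ by one step. Then
\[\varphi=\prod_{j=1}^{m-1}\mu_j^{n_j},\qquad n_j=\begin{cases}j&(j<m/2),\\ j-m&(j>m/2).\end{cases}\]
Let $\xi$ raise the rows $1,\dots,m-2$ by one unit, while the row $m-1$ rises through the gaps of the row $0$ to height $m+1\equiv1$. Then $\xi\mu_j\xi^{-1}=\mu_{j+1}$ for $1\leq j\leq m-2$. Since the $\mu_j$ commute and $\sum n_j=0$, we get
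\[\varphi=\Bigl[\,\prod_{j=1}^{m-2}\mu_j^{n_1+\dots+n_j},\ \xi\,\Bigr].\]
A quarter turn of the plane conjugates $\Phi$ to $\Psi$. So $\Psi=R_v\psi$, where $\psi$ is also a commutator of braids.

The chain relation~\cite[Proposition 4.12]{fm} gives $(R_uR_v)^6=R_c$, where $c$ bounds a thin neighborhood of $u\cup v$. Forgetting the base points now shows that $(\Phi\Psi)^6=R_{\partial H}$. Expanding $(R_u\varphi R_v\psi)^6$, we see that $R_{\partial H}R_c^{-1}$ is a product of $12$ conjugates of $\varphi$ and $\psi$. Each of them is a commutator of braids.

All base points lie in the annulus between $c$ and $\partial H$, and $R_{\partial H}R_c^{-1}$ carries them once around it. Gather them in one cluster inside the annulus. Then $R_{\partial H}R_c^{-1}$ is the cable of the core of the annulus with its tangent framing. The core is a commutator in $\pi_1(H)$, so its cable with the flat framing is a commutator. The two framings differ by one turn. Hence the full twist is a product of $13$ commutators.

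By Gauss's theorem, every nonnegative integer is a sum of three triangular numbers. Eight times a triangular number has the form $m^2-1$ with $m$ odd. So any cluster splits into at most three clusters of the above sizes and at most seven single points. The full twist of a union of two clusters is the product of their full twists and the braid $\Lambda$ of Lemma~\ref{lem:link}. In total we use at most $3\cdot13+9=48$ commutators.
\end{proof}

\begin{lemma}\label{lem:block}
Let $0\leq b\leq n$. In $\Br_n(F\setminus\{y\})$, some product of $b$ meridians is a product of $97h$ commutators.
\end{lemma}

\begin{proof}
Form one cluster of $b$ points and one of the remaining points. Let $D$ be a disk containing $y$ and the second cluster, and missing the first. Move the first cluster counterclockwise along a loop parallel to $\partial D$. This loop is a product of $h$ commutators in $\pi_1(F\setminus D)$. So its cable, for a trivialization of the tangent bundle of $F\setminus D$, is a product of $h$ commutators.

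Use instead the trivialization of a larger disk containing the whole motion. Along the loop it differs from the first by $2h-2$ turns, up to sign. By Lemma~\ref{lem:twist}, the new cable is a product of $h+48(2h-2)$ commutators. It consists of a translation of the first cluster around $y$ and a translation around the second cluster. The latter is a commutator by Lemma~\ref{lem:link}. The former is a product of $b$ meridians, because it bounds a disk of translations in which each of the $b$ points crosses $y$ once, positively. Finally, $h+48(2h-2)+1\leq97h$.
\end{proof}

\subsection{The adjunction inequality}

\begin{theorem}[Kronheimer--Mrowka~\cite{km}, Ozsv\'ath--Szab\'o~{\cite[Corollary 1.7]{os}}]\label{thm:adj}
Let $W$ be a closed oriented $4$-manifold of Seiberg--Witten simple type with $b_2^+>1$, and let $K$ be a basic class. Every connected embedded surface $\Sigma\subset W$ of positive genus satisfies $-\chi(\Sigma)\geq[\Sigma]^2+|K\cdot[\Sigma]|$.
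\end{theorem}

\begin{corollary}\label{cor:lower}
We have $G(\sigma)\geq L(\sigma)$ for every nonzero $\sigma\in H_2(M)$.
\end{corollary}

\begin{proof}
Both $B\times F$ and $B\times\overline F$ are minimal K\"ahler surfaces of general type with $b_2^+>1$. They have simple type, and their canonical classes are basic~\cite{w}. These classes take the values $(2g-2)a\pm(2h-2)b$ on $\sigma$. Since $\pi_2(M)=0$, no sphere represents $\sigma$. Apply Theorem~\ref{thm:adj} to both orientations.
\end{proof}

\section{the proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:1}}
Assume that $a,b\geq2$. We construct a connected surface $\Sigma$ in the class $\sigma$ with
\begin{equation}\label{eq:goal}
-\chi(\Sigma)=|\sigma^2|+(2g-2)a+(2h-2)b .
\end{equation}
Comparing this with Corollary~\ref{cor:lower} gives all the assertions.

\smallskip
\emph{Step 1: the choice of a basis.}
After exchanging the factors if necessary, we are in one of two cases, where $n=a$:
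\begin{enumerate}
\item[(i)] $A$ is not conformal;
\item[(ii)] $1\leq\dv(A)\leq n-2$.
\end{enumerate}
Indeed, if $g\neq h$ we arrange that $g>h$, so that $\ker A\neq0$. If $g=h$ and $A$ is conformal, we arrange that $a\geq b$ and use that $\sigma$ is not exceptional.

In case (i), take the basis of Lemma~\ref{lem:conc}. Write $Ae_1=kx$ with $k\geq0$ and $x$ primitive, and choose $z$ with $x\cdot z=1$. Put $l_1=x\cdot Af_1$, and $l_i=0$ for $i\geq2$. In case (ii), take $k$, $z$, $x_i$ and the basis from Lemma~\ref{lem:cross}. Put $x=x_1$ and $l_i=x_i\cdot Af_i$. In both cases let $l=l_1+\dots+l_g$. By \eqref{eq:square},
\[\sigma^2=2(nb-kl).\]

Choose an open one-holed torus in $F$ carrying $x$ and $z$. Let $F'$ be its complement, which has genus $h-1$, and assume that $y$ is interior to $F'$. Let $\kappa:F\to T^2$ be a smooth map which collapses $F'$ to $\infty$ and restricts to an orientation preserving diffeomorphism $F\setminus F'\to T^2\setminus\{\infty\}$ respecting $x$ and $z$. Through $\kappa$ we regard the braids of Section~\ref{sec:torus} as braids on $F\setminus\{y\}$. We can write
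\[Af_1=l_1z+cx+w,\qquad c\in\Z,\quad w\in H_1(F').\]

\smallskip
\emph{Step 2: the handles $i\geq2$.}
We claim that there are $\alpha_i,\beta_i\in\Br_n(F\setminus\{y\})$ with
\begin{equation}\label{eq:gamma}
\bar\alpha_i=Ae_i,\qquad\bar\beta_i=Af_i,\qquad[\beta_i,\alpha_i]=\gamma_i:=t_1^{l_i}t_{k+1}^{-l_i}.
\end{equation}
In case (i) this is Lemma~\ref{lem:comm}.

In case (ii), consider the annulus $[\frac34,n+\frac14]\times\R/\Z$, whose core is $z$. Since $x_i\cdot z=1$, the class $x_i$ contains a simple closed curve $C_i\subset F\setminus\{y\}$ which crosses this annulus in a single arc. We let the arc run straight through $P_1,\dots,P_{k+1}$ and pass just below $P_{k+2},\dots,P_n$. Let $\rho_i$ advance $P_1,\dots,P_{k+1}$ cyclically by one step along $C_i$. Then $\bar\rho_i=x_i$. For $1\leq j\leq k$, the motion can carry the vertical circle through $P_j$ to the one through $P_{j+1}$, so $\rho_it_j\rho_i^{-1}=t_{j+1}$.

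The class $Af_i-l_iz$ is orthogonal to $x_i$, and $P_n\notin C_i$ because $n\geq k+2$. Let $\zeta_i$ move $P_n$ along a loop in this class disjoint from $C_i$. It commutes with $\rho_i$. Therefore $\alpha_i=\rho_i^k$ and $\beta_i=t_1^{l_i}\zeta_i$ satisfy \eqref{eq:gamma}.

\smallskip
\emph{Step 3: the first handle.}
Let $d=\gcd(n,k)$ and
\[\delta=\prod_{i=0}^{n/d-1}s_{id+1}s_{id+2}\cdots s_{id+d-1}.\]
This braid permutes each block of $d$ consecutive points cyclically. It commutes with $\rho^d$, hence with $\rho^k$, and $\bar\delta=0$. Take $\eta$ from Lemma~\ref{lem:torus} for the numbers $k,b,l$. Put $l'=l_2+\dots+l_g$ and
\[\alpha_1=\rho^k,\qquad\beta_1=t_1^{-l'}\,\eta\,\delta^{1-c}\rho^{c}.\]
Then $\bar\alpha_1=Ae_1$ and $\bar\beta_1=Af_1-w$. The orbits of $\alpha_1$ on the base points are the residue classes modulo $d$, and $\beta_1$ adds $1$ to the residue. So together they act transitively.

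We have $[\beta_1,\alpha_1]=t_1^{-l'}[\eta,\rho^k]\,t_{k+1}^{l'}$. We also have $\gamma_2\cdots\gamma_g=t_{k+1}^{-l'}t_1^{l'}$. This is trivial in case (i), and in case (ii) it holds because $t_1$ and $t_{k+1}$ commute. Thus, in $\Br_n(T^2\setminus\{\infty\})$,
\begin{equation}\label{eq:total}
[\beta_1,\alpha_1]\,\gamma_2\cdots\gamma_g=t_1^{-l'}[\eta,\rho^k]\,t_1^{l'} .
\end{equation}
The right side is a product of $b$ meridians and $|\sigma^2|$ half twists with the sign of $\sigma^2$.

\smallskip
\emph{Step 4: the surface.}
Let $B_0$ be $B$ with the interiors of the one-holed tori $B_2,\dots,B_g$ removed. The construction of Lemma~\ref{lem:real}, applied to \eqref{eq:total}, gives a connected surface $\Sigma_0\subset B_0\times T^2$ with boundary braids $\gamma_2,\dots,\gamma_g$. It has $|\sigma^2|$ branch points and meets $B_0\times\{\infty\}$ over $b$ distinct points $u_1,\dots,u_b$.

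Take the preimage of $\Sigma_0$ under $\mathrm{id}\times\kappa$. Near $(u_j,\infty)$ the surface $\Sigma_0$ is $\{u=v\}$, and its preimage is the graph $\{u=\kappa(v)\}$ over a neighborhood of $F'$. So the preimage is a smooth oriented surface, in which each point $(u_j,\infty)$ has been replaced by $\{u_j\}\times F'$. By \eqref{eq:gamma}, it extends over each $B_i$ as an embedded unbranched covering. We get a closed connected surface which satisfies \eqref{eq:goal}. It meets $B\times\{y\}$ in $b$ positive points. Its class agrees with $(a,b,A)$, except that the value on $f_1$ is $Af_1-w$.

It remains to add $w$. We do this by a form of the circle sum of Li and Li~\cite{ll3}. Let $\lambda:\R/\Z\to\operatorname{int}B_0\setminus\{u_2,\dots,u_b\}$ be a smooth loop based at $u_1$ in the class $e_1$. Let $\theta:F'\to\R/\Z$ be a smooth map, zero near $\partial F'$, whose regular level sets represent $\pm w$. Replace $\{u_1\}\times F'$ by the graph
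\[\{(\lambda(\theta(v)),v)\mid v\in F'\}.\]
The rest of the surface meets $B_0\times F'$ only in $\{u_2,\dots,u_b\}\times F'$. So the new surface is embedded, and it is diffeomorphic to the old one. The degrees do not change, and the value of the third component on a class $e\in H_1(B)$ changes by $\pm(e\cdot e_1)w$. For the appropriate sign of $\theta$, the new surface represents $\sigma$. \qed

\subsection{Proof of Theorem~\ref{thm:2}}
Assume that $b\geq0$ and put $n=a$. Write $b$ as a sum of $\nu$ integers between $0$ and $n$, and apply Lemma~\ref{lem:block} to each of them. With $r=97h\nu$, we obtain braids $\alpha_i,\beta_i\in\Br_n(F\setminus\{y\})$ for $1\leq i\leq r$, such that $[\beta_1,\alpha_1]\cdots[\beta_r,\alpha_r]$ is a product of $b$ meridians. Put
\[l=\tau-\sum_{i=1}^r\bar\alpha_i\cdot\bar\beta_i .\]
Embed the punctured torus of Section~\ref{sec:torus} in $F\setminus\{y\}$. Apply Lemma~\ref{lem:torus} with this $l$, with $k=1$ and with no meridians, and put $\alpha_{r+1}=\rho$ and $\beta_{r+1}=\eta$. Their commutator is a product of $2|l|$ half twists of one sign, and $\bar\alpha_{r+1}\cdot\bar\beta_{r+1}=l$.

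Since $g\geq100h\nu$, we have $r+1\leq g-2h$. By Lemma~\ref{lem:presc} there is a symplectic basis with $Ae_i=\bar\alpha_i$ and $Af_i=\bar\beta_i$ for $i\leq r+1$. The remaining basis vectors span a lattice of rank at least $4h$, on which $A$ has nonzero kernel. By Lemma~\ref{lem:conc}, we can choose them so that all but one of the numbers $Ae_i\cdot Af_i$ with $i>r+1$ vanish. By the choice of $l$ the sum of these numbers is zero, so they all vanish. Lemma~\ref{lem:comm} provides commuting braids $\alpha_i,\beta_i$ with the classes $Ae_i,Af_i$ for $i>r+1$.

Lemma~\ref{lem:real} now gives a surface $\Sigma$ in the class $\sigma$. It is connected because $\rho$ acts transitively. Its $N$ branch points have a common sign $\varepsilon$, so $\varepsilon N=\sigma^2+(2h-2)b$. Hence
\[-\chi(\Sigma)=(2g-2)a+|\sigma^2+(2h-2)b| .\]
Since $(h-1)b\leq(h-1)\nu a\leq(g-1)a$, the right side equals $2L(\sigma)-2$. Corollary~\ref{cor:lower} completes the proof. \qed

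\section{corollaries}\label{sec:cor}

\subsection{Symplectic representatives}

\begin{corollary}\label{cor:symp}
Let $\omega=\pr_B^*\omega_B+\pr_F^*\omega_F$ for any positive area forms $\omega_B,\omega_F$. Suppose that either
\begin{itemize}
\item $\sigma$ is not exceptional, $a,b\geq2$ and $\sigma^2\geq0$, or
\item $\sigma$ is as in Theorem~\ref{thm:2}, $b\geq0$ and $\sigma^2\geq-(2h-2)b$.
\end{itemize}
Then $\sigma$ is represented by a connected embedded $\omega$-symplectic surface.
\end{corollary}

\begin{proof}
We adapt Thurston's rescaling argument~\cite{t}. In both cases all branch points of our surface $\Sigma$ are positive. The form $\pr_B^*\omega_B$ is nonnegative on $\Sigma$. It vanishes only at the branch points and, in the first case, on the graphs over $F'$. These sets and $\Sigma\cap(B\times\{y\})$ have an open neighborhood $O\subset\Sigma$ on which $\pr_F$ is an orientation preserving local diffeomorphism. Every sum of positive area forms of the factors is positive on $O$.

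On the compact set $\Sigma\setminus O$ we have $\pr_B^*\omega_B>0$, and its projection to $F$ misses a disk about $y$. Choose an area form $\omega_F'$ with the same total area as $\omega_F$ which is very small outside this disk. Then $\Sigma$ is symplectic for $\pr_B^*\omega_B+\pr_F^*\omega_F'$. By Moser's theorem, an isotopy of $F$ carries $\omega_F'$ to $\omega_F$. It carries $\Sigma$ to the required surface.
\end{proof}

\subsection{Minimal complexity functions}
For a possibly disconnected surface, let $\chi_-$ be the sum of $\max\{0,-\chi\}$ over its components. Let $x(\sigma)$ be the least value of $\chi_-$ among embedded representatives of $\sigma$. This is the $4$-dimensional analogue of the Thurston norm studied in \cite{fv,nag}.

\begin{corollary}
For the classes in \eqref{eq:main} and in Theorem~\ref{thm:2}, we have $x(\sigma)=2L(\sigma)-2$. In particular, if $\sigma$ is not exceptional, $\sigma^2=0$ and $|a|,|b|\geq2$, then
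\[x(\sigma)=(2g-2)|a|+(2h-2)|b|.\]
\end{corollary}

\begin{proof}
The function $2L-2$ is the maximum of four functions of the form $\pm\sigma^2+K\cdot\sigma$, and each of them is additive under disjoint unions. Each is a lower bound for $\chi_-$ of a connected surface. This is trivial in the zero class and follows from Corollary~\ref{cor:lower} otherwise. Hence $x\geq 2L-2$, and our surfaces give equality.
\end{proof}

\subsection{The proportion of classes}
Fix symplectic bases of $H_1(B)$ and $H_1(F)$. We measure the density of a set of classes in boxes where $a$, $b$ and all entries of $A$ have absolute value at most $R$, as $R\to\infty$.

\begin{corollary}
For all $g,h\geq2$, the set where $G=L$ has lower density at least $\frac12$. For $g\geq100h$, it has lower density at least
\[\Bigl(1-\frac1{2\nu}\Bigr)\prod_{j=2g-2h+1}^{2g}\zeta(j)^{-1},\]
which tends to $1$ as $g/h\to\infty$.
\end{corollary}

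\begin{proof}
The upper density of the matrices with $\dv(A)\geq D$ tends to zero as $D\to\infty$. So the exceptional classes have density zero, as do the classes with $\min\{|a|,|b|\}\leq1$. By \eqref{eq:square}, we have $ab\,\sigma^2\geq0$ whenever $ab\,\tau\leq0$. Negating all $Af_i$ reverses the sign of $\tau$, which gives the first claim.

For the second, the condition $|b|\leq\nu|a|$ has density $1-1/(2\nu)$, and $G(-\sigma)=G(\sigma)$. The displayed product of values of the Riemann zeta function is the density of surjective $2h\times2g$ integer matrices~\cite{mrw}.
\end{proof}

\section{classes where the adjunction inequality is not sharp}\label{sec:fail}

The following lower bound comes from the rank of the cup product on a representing surface; compare~\cite{bkmu}.

\begin{theorem}\label{thm:rank}
If $b\neq0$ and $ab$ is not an eigenvalue of $A^*A$, then $G(\sigma)\geq g+h$.
\end{theorem}

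\begin{proof}
Let $\Sigma$ represent $\sigma$, and suppose that $\pr_B^!u+\pr_F^!v=0$ in $H_1(\Sigma)$. Projecting to the two factors gives $au+A^*v=0$ and $Au+bv=0$. Hence $(ab-A^*A)u=0$, so $u=0$ and then $v=0$. Thus $H_1(\Sigma)$ has rank at least $2g+2h$.
\end{proof}

\begin{example}
Let $x_i,z_i$ be a symplectic basis of $H_1(F)$. Put $Ae_i=x_i$ and $Af_i=m_iz_i$ for $i=1,2$, and let $A$ vanish on the other handles. The nonzero eigenvalues of $A^*A$ are among $m_1,m_2$.

For $a=b=1$ and $(m_1,m_2)=(2,-1)$, we have $\sigma^2=0$ and $L(\sigma)=g+h-1<G(\sigma)$. So \eqref{eq:main} needs a condition on the degrees, even when $g\neq h$.

For $g=h$, $a=b=2$ and $(m_1,m_2)=(2g+2,0)$, we have $\sigma^2=4-4g$ and $L(\sigma)=2g-1<G(\sigma)$. This class is not exceptional, since $\ker A\neq0$. So \eqref{eq:main} also needs the sign condition.
\end{example}

\begin{remark}
The remaining classes with $ab\,\sigma^2<0$ are tied to symplectic geography. Let $g=h$, and let $\sigma$ be divisible by $2$ with $a=b>8(g-1)$ and $\sigma^2=-(2g-2)a$. A representative that is symplectic for a product form would have Euler characteristic $-(2g-2)a$. The double cover $X$ branched along it would be symplectic, with
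\[3\operatorname{sign}(X)-\chi(X)=(g-1)\bigl(a-8(g-1)\bigr)>0 .\]
So extending the second case of Corollary~\ref{cor:symp} to these classes would disprove the conjectured Bogomolov--Miyaoka--Yau inequality for symplectic $4$-manifolds.
\end{remark}

\end{document}
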